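\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[marginratio=1:1,totalwidth=15.75cm,totalheight=22.275cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\Deriv}{\mathrm{D}}
\newcommand{\BU}{\mathit{BU}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

\title[Realising wandering dynamics]{Realising wandering dynamics\\ by a deformation argument}
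\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Evdoridou, Mart\'i-Pete and Rempe that holomorphic dynamics on a sequence of disjoint compact sets tending to infinity is realised, up to a smooth conjugacy close to the identity, by a transcendental meromorphic function.

More precisely, we show that such a system is stable: every perturbation that respects the critical orbits, and stays within error bounds fixed in advance, is smoothly conjugate to it near the given sets. The conjugacy is the time-one map of a vector field given by an explicit series. The realisation theorem then follows from Runge approximation.

We also recover the oscillating, entire and univalent versions of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Baker \cite{baker} discovered in 1976 that a transcendental entire function can have wandering domains, which Sullivan \cite{sullivan} later proved to be impossible for rational maps. Since the work of Eremenko and Lyubich \cite{EL}, approximation theory has been one of the main sources of such examples.

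Let $f$ be a transcendental meromorphic function, possibly entire. Its \emph{Fatou set} is the largest open set on which the iterates $f^n$ are all defined and form a normal family, and the rest of the plane is its \emph{Julia set} $J(f)$; see \cite{bergweiler} for background. Points whose orbits tend to $\infty$ form the \emph{escaping set} $I(f)$, and those whose orbits are unbounded but do not tend to $\infty$ form the \emph{bungee set} $\BU(f)$. A compact set is called \emph{wandering} if its boundary lies in $J(f)$ and its images under $f^0,f^1,f^2,\dots$ are pairwise disjoint.

Boc Thaler \cite{bocthaler} showed that the shape of a bounded wandering domain can be prescribed with great freedom. Mart\'i-Pete, Rempe and Waterman \cite{mrw1,mrw2} developed his method to prove that every compact subset of $\C$ is wandering for some transcendental meromorphic function. In these constructions, the iterates are univalent on the given set. Evdoridou, Mart\'i-Pete and Rempe \cite{EMR} recently proved that the dynamics on the set can be prescribed too, critical points included. The purpose of this article is to give a simpler proof of their result.

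By a \emph{model} we mean the following data, indexed by $n\geq 0$:
\begin{itemize}
\item pairwise disjoint non-empty compact sets $X_n\subset\C$ that tend to infinity, whose union we denote by $X$;
\item a function $\phi$, holomorphic and nowhere locally constant on a neighbourhood of $X$, with $\phi(X_n)\subset X_{n+1}$ and $\phi(\partial X_n)\subset\partial X_{n+1}$;
\item finite sets $C_n\subset X_n$ and numbers $\eps_n>0$.
\end{itemize}
The main theorem of \cite{EMR}, Theorem~1.1 there, is the following.

\begin{thm}[Escaping realisation]\label{thm:escaping}
For every model, there are a transcendental meromorphic function $f$ and a $\calC^\infty$ diffeomorphism $\theta\colon\C\to\C$ such that
\begin{enumerate}[(a)]
\item $f\circ\theta=\theta\circ\phi$ on $X$;\label{item:relation}
\item $|\theta-\id|\leq\eps_n$ on each $X_n$;\label{item:close}
\item $\partial\theta(X)\subset J(f)$;\label{item:julia}
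\item the Cauchy--Riemann equations hold for $\theta$ at every point of $X$, so that $\theta$ is conformal on $\interior(X)$;\label{item:CR}
\item $\theta=\id$ on each $C_n$.\label{item:fixed}
\end{enumerate}
Consequently, the sets $\theta(X_n)$ are wandering compact sets contained in $I(f)$.
\end{thm}

We also prove its three variants \cite[Theorems~1.2, 1.5 and~1.8]{EMR}.

\begin{thm}[Oscillating realisation]\label{thm:oscillating}
For every model, there are a transcendental meromorphic function $f$, a $\calC^\infty$ diffeomorphism $\theta\colon\C\to\C$ and integers $k_n\geq1$ such that $f^{k_n}\circ\theta=\theta\circ\phi$ on each $X_n$, properties \ref{item:close}--\ref{item:fixed} hold, and $f(\theta(X))$ is bounded. The sets $\theta(X_n)$ are wandering compact sets contained in $\BU(f)$.
\end{thm}

\begin{thm}[Entire realisation]\label{thm:entire}
When $\C\setminus X$ is connected, Theorems~\ref{thm:escaping} and~\ref{thm:oscillating} hold with an entire function $f$.
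\end{thm}

\begin{thm}[Univalent models]\label{thm:univalent}
Suppose that $\phi$ is univalent on a neighbourhood of $X$ and maps each $X_n$ onto $X_{n+1}$. Then Theorems~\ref{thm:escaping}, \ref{thm:oscillating} and~\ref{thm:entire} hold with the further conclusion that $\theta=\id$ on $X_0$.
\end{thm}

\begin{rmk}
The assumption that $\phi$ is nowhere locally constant is implicit in \cite{EMR}, and costs no generality. If $\phi$ is constant near a non-isolated point of $X$, then the conjugacy relation forces $f$ to be constant. Near an isolated point of $X$, we may replace $\phi$ by a translation without changing $\phi|_X$. Likewise, empty sets $X_n$ could only form an initial segment of the sequence, and may be discarded.
\end{rmk}

\begin{rmk}
In our proofs, the conjugacy relation holds on a neighbourhood of $X$. The higher-order versions of \ref{item:close} and~\ref{item:fixed} in \cite[Remark~1.4]{EMR} also follow; see Remark~\ref{rmk:higher}.
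\end{rmk}

\subsection*{The method}
The proof in \cite{EMR}, the only earlier one known to us, builds $f$ and $\theta$ together. After each use of Runge's theorem, a finite chain of conformal conjugacies is obtained by lifting through branched coverings. These maps are extended to the plane and composed with their predecessors. The error allowed at each step depends on all earlier approximations, and is tracked using triangular arrays of functions. A second family of error bounds ensures~\ref{item:julia}. See \cite[Sections~3 and~4]{EMR}.

We replace all of this by one stability statement, Theorem~\ref{thm:stability}, whose error bounds do not depend on any approximating function. To prove it, we join $\phi$ to its perturbation by a straight line and differentiate the conjugacy relation along this line. The resulting equation is linear and can be solved by a series. No lifting or extension is needed, and $\theta$ is a diffeomorphism because it comes from a flow. Since the conjugacy holds on neighbourhoods chosen in advance, property~\ref{item:julia} can be arranged by looking at orbits of $\phi$ alone.

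The idea of obtaining a conjugacy from a flow is Moser's deformation method \cite{moser}. The linear equation is known in one-dimensional dynamics as the \emph{twisted cohomological equation}, and its formal series solution is standard; see \cite{BS,GS}. What we add is that, in the wandering setting, a cut-off version of this series can be made to converge in $\calC^\infty$, even across critical points. Two further devices are borrowed. Forcing a boundary into the Julia set by nearby bounded orbits goes back to \cite{bocthaler,mrw1}, and the chain of discs used to produce oscillation is adapted from \cite[Section~5]{EMR}. The only results that we use without proof are classical.

\subsection*{Notation}
``Near $K$'' means ``on some open neighbourhood of $K$''. A sequence of sets \emph{tends to infinity} if each bounded set meets only finitely many of its members. We write $V\Subset U$ if $\overline V$ is a compact subset of $U$. To \emph{fill} a compact set is to add its bounded complementary components; the set is \emph{full} if there are none. The local degree of $\phi$ at $c$ is $\deg(\phi,c)$, and $D(z,r)$ is the open disc of radius $r$ about $z$. Finally, $\|w\|_m$ is the supremum over $\C$ of the moduli of all real partial derivatives of $w$ of orders $0,\dots,m$.

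\subsection*{Structure of the paper}
Section~\ref{sec:prelim} collects the classical tools, and Section~\ref{sec:stability} contains the stability theorem. Theorems~\ref{thm:escaping}, \ref{thm:oscillating} and~\ref{thm:entire} are deduced in Section~\ref{sec:proofs}, and Theorem~\ref{thm:univalent} is proved in Section~\ref{sec:univalent}.

\section{Preliminaries}\label{sec:prelim}

We use three classical facts.

\emph{Flows} \cite[Chapter~V]{hartman}. Let $v_t\colon\C\to\C$, $t\in[0,1]$, be smooth functions supported in a common compact set. Suppose that $v_t(z)$ and all its partial derivatives in the space variables are continuous in $(t,z)$. Then the equation $\dot y=v_t(y)$, $y(0)=z$, has a unique solution $y(t)=\theta_t(z)$ on $[0,1]$. Each $\theta_t$ is a $\calC^\infty$ diffeomorphism of $\C$, and
\begin{equation}\label{eqn:variational}
\frac{\mathrm d}{\mathrm dt}\Deriv\theta_t(z)=\Deriv v_t(\theta_t(z))\,\Deriv\theta_t(z).
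\end{equation}

\emph{Janiszewski's theorem} \cite[Section~1.1]{pommerenke}. If two points of the sphere lie outside finitely many pairwise disjoint compact sets, and none of these sets separates them, then neither does the union. In particular, a finite disjoint union of full compact sets is full.

\emph{Runge's theorem} \cite[Chapter~13]{rudin}. A function holomorphic near a compact set $K\subset\C$ is a uniform limit on $K$ of rational functions without poles in $K$, and of polynomials if $K$ is full.

\smallskip
We need Runge's theorem with interpolation, and on infinitely many sets. Both extensions are routine, and we include the proofs for completeness. Let $\eta>0$ and let $S$ be a non-zero polynomial. Two functions $g$ and $\tilde g$, meromorphic near $K$, are \emph{$(\eta,S)$-close on $K$} if $(\tilde g-g)/S$ is holomorphic near $K$ and $|\tilde g-g|<\eta$ on $K$.

\begin{lem}[Runge's theorem with interpolation]\label{lem:runge}
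Let $g$ be meromorphic near a compact set $K$. For all $\eta$ and $S$, some rational function is $(\eta,S)$-close to $g$ on $K$. It may be taken to be a polynomial if $K$ is full and $g$ is holomorphic.
\end{lem}

\begin{proof}
Write $g/S=\Pi+u$, where $\Pi$ is the sum of the principal parts of $g/S$ at its poles in $K$. Approximate $u$ by a function $\tilde u$ as in Runge's theorem. Then $S\cdot(\Pi+\tilde u)$ differs from $g$ by $S\cdot(\tilde u-u)$, as required. If $g$ is holomorphic, then $S\Pi$ has no poles in $\C$, and hence is a polynomial.
\end{proof}

Call a condition on functions holomorphic near $K$ \emph{robust} if, for each $g$ that satisfies it, there are $\eta$ and $S$ such that all functions $(\eta,S)$-close to $g$ on $K$ satisfy it too.

\begin{lem}[Approximation on a sequence of sets]\label{lem:sequence}
Let $(A_n)_{n=0}^\infty$ be pairwise disjoint compact sets tending to infinity. For each $n$, let $\calR_n$ be a condition on functions holomorphic near $B_n:=A_0\cup\dots\cup A_n$. Suppose that $\calR_0$ can be satisfied and that, for all $n\geq0$,
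\begin{enumerate}[(i)]
\item the conjunction of $\calR_0,\dots,\calR_n$ is robust;\label{item:robust}
\item every function that satisfies $\calR_0,\dots,\calR_n$ near $B_n$ can be defined near $A_{n+1}$ so as to satisfy $\calR_{n+1}$.\label{item:extend}
\end{enumerate}
Then some meromorphic function $f$ on $\C$, without poles in $\bigcup A_n$, satisfies every $\calR_n$. If all $A_n$ are full, then $f$ may be taken to be entire.
\end{lem}

For Theorem~\ref{thm:escaping}, we need only the simplest case, where $\calR_n$ asks that the function be $(\eta,S)$-close on $A_n$ to a given holomorphic function, with $\eta$ and $S$ depending on $n$. Then \ref{item:robust} and~\ref{item:extend} are automatic. For full sets, this case can also be found in \cite[Section~2]{ucakar}.

\begin{proof}
Set $\Lambda_n(r):=B_n\cup\{|z|\leq r\}$, and fill this set if all $A_k$ are full. Note that $\Lambda_n(r)=B_n$ for $r<0$. For any fixed $r$, the set $\Lambda_n(r)$ is disjoint from $A_{n+1}$ when $n$ is large. This is clear if we do not fill. Otherwise, choose $N$ so that $A_k$ misses $\{|z|\leq r\}$ for $k>N$. For large $n$, none of the disjoint sets $B_N\cup\{|z|\leq r\},A_{N+1},\dots,A_n$ separates a point of $A_{n+1}$ from $\infty$, and Janiszewski's theorem applies. Hence there are real numbers $r_n\to\infty$ such that $\Lambda_n:=\Lambda_n(r_n)$ is disjoint from $A_{n+1}$ for every $n$. If all $A_k$ are full, then so is $\Lambda_n\cup A_{n+1}$.

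We construct rational functions $f_n$ (polynomials in the full case) that are holomorphic near $B_n$ and satisfy $\calR_0,\dots,\calR_n$. Lemma~\ref{lem:runge} provides $f_0$. Given $f_n$, choose $\eta_n$ and $S_n$ for it according to~\ref{item:robust}. For $n\geq1$, we may assume that $\eta_n\leq\eta_{n-1}/2$ and that $S_{n-1}$ divides $S_n$. Consider the function that equals $f_n$ near $\Lambda_n$ and is given by~\ref{item:extend} near $A_{n+1}$. By Lemma~\ref{lem:runge} and~\ref{item:robust}, it has an approximation $f_{n+1}$ that satisfies $\calR_0,\dots,\calR_{n+1}$ and is $(\eta_n/2,S_n)$-close to $f_n$ on $\Lambda_n$.

As $r_n\to\infty$, the $f_n$ converge to a meromorphic function $f$, which is entire in the full case. For each $n$, it is $(\eta_n,S_n)$-close to $f_n$ on $B_n$, and so satisfies $\calR_n$.
\end{proof}

\section{Stability of non-autonomous sequences}\label{sec:stability}

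The following formal computation motivates the proof in this section. Set $h=f-\phi$ and $f_t=\phi+th$. The flow $\theta_t$ of a vector field $v_t$ satisfies $f_t\circ\theta_t=\theta_t\circ\phi$ provided that $h+f_t'\,v_t=v_t\circ f_t$, and this equation is solved by
\[
v_t=-\sum_{k=0}^\infty\frac{h\circ f_t^k}{(f_t^{k+1})'}.
\]
For wandering dynamics, each term involves the values of $h$ on a different set, so the terms can be made small independently of each other. We will cancel the zeros of the denominators by factoring a polynomial out of $v_t$, and insert cut-off functions so that all terms are defined on the whole plane.

\begin{thm}[Stability]\label{thm:stability}
For $n\geq0$, let $V_n\Subset U_n$ be open subsets of $\C$, let $\phi_n\colon U_n\to\C$ be holomorphic, and let $\eps_n>0$. Let $C_n\subset V_n$ be finite sets such that $C_n$ contains every critical point of $\phi_n$ and $\phi_n(C_n)\subset C_{n+1}$. Then there are numbers $\delta_n>0$ for which the following holds.

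Suppose that, for every $n$, the function $f_n\colon U_n\to\C$ is holomorphic, that $|f_n-\phi_n|<\delta_n$, and that $f_n-\phi_n$ vanishes to order at least $\deg(\phi_n,c)$ at each $c\in C_n$. Then there are $\calC^\infty$ diffeomorphisms $\theta_n\colon\C\to\C$ such that
\begin{enumerate}[(1)]
\item $|\theta_n-\id|\leq\eps_n$, and $\theta_n=\id$ on $C_n$ and outside a compact subset of $U_n$;\label{st:close}
\item $f_n\circ\theta_n=\theta_{n+1}\circ\phi_n$ on $V_n$;\label{st:relation}
\item $\theta_n$ satisfies the Cauchy--Riemann equations at each point $x_n\in V_n$ whose orbit $x_{j+1}:=\phi_j(x_j)$ satisfies $x_j\in V_j$ for all $j\geq n$.\label{st:CR}
\end{enumerate}
\end{thm}

\begin{proof}
Choose open sets $Y_n$ with $V_n\Subset Y_n\Subset U_n$, and smooth functions $\chi_n$, compactly supported in $Y_n$, that equal $1$ near $\overline{V_n}$. After decreasing $\eps_n$, we have $\chi_n=1$ near
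\[
V_n^+:=\{z\colon\dist(z,V_n)\leq\eps_n\}.
\]
Let $f_n$ be as in the statement, with $\delta_n$ still to be chosen, and set
\[
p_n(z):=\prod_{c\in C_n}(z-c),\qquad h_n:=f_n-\phi_n,\qquad f_{n,t}:=\phi_n+th_n\quad(0\leq t\leq1).
\]
Below, a \emph{constant} may depend on $n$, but not on $t$, the functions $f_j$ or the numbers $\delta_j$.

\smallskip
\emph{Step 1: cancelling the critical points.}
The quotient $h_n'/\phi_n'$ is holomorphic on $U_n$, and $\phi_n'$ has no zeros on $\partial Y_n$. By Cauchy's estimates, there is a constant $\delta_n^*\in(0,1]$ such that $|h_n'/\phi_n'|\leq1/2$ on $\partial Y_n$, and hence on $\overline{Y_n}$, whenever $\delta_n\leq\delta_n^*$. We assume this inequality from now on. Then
\[
p_nf_{n,t}'=p_n\phi_n'\cdot(1+th_n'/\phi_n')
\]
vanishes in $\overline{Y_n}$ only at the points $c\in C_n$, and to order exactly $\deg(\phi_n,c)$. The function $h_n$ vanishes at $c$ to at least this order. So does $p_{n+1}\circ f_{n,t}$, which has the factor $f_{n,t}-\phi_n(c)$ because $\phi_n(c)\in C_{n+1}$. Therefore
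\[
a_{n,t}:=\frac{p_{n+1}\circ f_{n,t}}{p_nf_{n,t}'}\qquad\text{and}\qquad b_{n,t}:=\frac{h_n}{p_nf_{n,t}'}
\]
are holomorphic near $\overline{Y_n}$. On $\partial Y_n$, their denominator has modulus at least $\min_{\partial Y_n}|p_n\phi_n'|/2>0$. By the maximum principle, $a_{n,t}$ and $b_{n,t}/\delta_n$ are bounded on $Y_n$ by a constant, and depend continuously on $t$ in the uniform norm. The same is clearly true of $f_{n,t}$.

\smallskip
\emph{Step 2: the vector field.}
For a smooth, compactly supported function $w\colon\C\to\C$, define
\[
L_{n,t}w:=\chi_n\,a_{n,t}\cdot(w\circ f_{n,t}).
\]
Here and below, products with $\chi_n$ are extended by zero outside $Y_n$. By Step~1 and Cauchy's estimates, each derivative of $f_{n,t}$, $a_{n,t}$ and $b_{n,t}/\delta_n$ is bounded by a constant on the support of $\chi_n$. So the product and chain rules give constants $\kappa_{n,m}\geq1$ such that
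\[
\|L_{n,t}w\|_m\leq\kappa_{n,m}\|w\|_m\qquad\text{and}\qquad\|\chi_nb_{n,t}\|_m\leq\kappa_{n,m}\delta_n
\]
for all $w$ and all $m\geq0$. Choose $\gamma_n>0$ with $\gamma_n\sup_{Y_n}|p_n|\leq\eps_n$. We now fix the numbers $\delta_j\in(0,\delta_j^*]$ so that
\begin{equation}\label{eqn:delta}
\kappa_{0,j}\kappa_{1,j}\cdots\kappa_{j,j}\,\delta_j\leq2^{-j-1}\min(\gamma_0,\dots,\gamma_j),
\end{equation}
and define
\begin{equation}\label{eqn:series}
w_{n,t}:=-\sum_{j=n}^\infty L_{n,t}L_{n+1,t}\cdots L_{j-1,t}(\chi_jb_{j,t}),\qquad v_{n,t}:=p_nw_{n,t},
\end{equation}
where the term with $j=n$ is $\chi_nb_{n,t}$.

By~\eqref{eqn:delta}, the term with index $j$ has $\|\cdot\|_j$-norm at most $2^{-j-1}\gamma_n$. Hence the series converges in every norm $\|\cdot\|_m$, uniformly in $t$. It follows that $v_{n,t}$ is smooth, and that it and all its spatial derivatives are continuous in $(t,z)$. Moreover, $|v_{n,t}|\leq\eps_n$, and $v_{n,t}$ vanishes on $C_n$ and outside the support of $\chi_n$. Splitting off the first term of the series gives $w_{n,t}=L_{n,t}w_{n+1,t}-\chi_nb_{n,t}$. Multiplying by $p_nf_{n,t}'$, we obtain
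\begin{equation}\label{eqn:linear}
h_n+f_{n,t}'\,v_{n,t}=v_{n+1,t}\circ f_{n,t}\qquad\text{on }V_n^+.
\end{equation}

\smallskip
\emph{Step 3: the conjugacy.}
Let $(\theta_{n,t})_{t\in[0,1]}$ be the flow of $v_{n,t}$, and set $\theta_n:=\theta_{n,1}$. The properties of $v_{n,t}$ just listed give~\ref{st:close}, and show that $\theta_{n,t}(V_n)\subset V_n^+$ for all $t$.

Let $z\in V_n$. By~\eqref{eqn:linear}, the curve $y(t):=f_{n,t}(\theta_{n,t}(z))$ satisfies
\[
\dot y(t)=(h_n+f_{n,t}'\,v_{n,t})(\theta_{n,t}(z))=v_{n+1,t}(y(t)),\qquad y(0)=\phi_n(z).
\]
By uniqueness of solutions,
\begin{equation}\label{eqn:conjugacy}
f_{n,t}\circ\theta_{n,t}=\theta_{n+1,t}\circ\phi_n\qquad\text{on }V_n.
\end{equation}
For $t=1$, this is~\ref{st:relation}.

Finally, let $(x_j)_{j\geq n}$ be as in~\ref{st:CR}, fix $t$, and set $y_j:=\theta_{j,t}(x_j)\in V_j^+$. Then $\chi_j=1$ near $y_j$, and $f_{j,t}(y_j)=y_{j+1}$ by~\eqref{eqn:conjugacy}. So every term of the series in~\eqref{eqn:series} is holomorphic near $y_n$. As the series converges in $\|\cdot\|_1$, the derivative $\Deriv v_{n,t}(y_n)$ is multiplication by a complex number $\lambda(t)$. By~\eqref{eqn:variational}, $\Deriv\theta_n(x_n)$ is multiplication by $\exp\int_0^1\lambda(t)\,\mathrm dt$, which proves~\ref{st:CR}.
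\end{proof}

\begin{rmk}\label{rmk:higher}
Let $M_n\geq0$ be integers, which we may take to be non-decreasing. If $h_n$ is required to vanish to order at least $M_n+\deg(\phi_n,c)$ at each $c\in C_n$, then we can also ensure that
\[
\|\theta_n-\id\|_{M_n}\leq\eps_n\qquad\text{and}\qquad\theta_n(z)=z+O(|z-c|^{M_n+1})\quad\text{as }z\to c\in C_n.
\]
Indeed, replace $p_n$ by $p_n^{M_n+1}$. Step~1 still applies, since $(M_{n+1}+1)d\geq M_n+d$ for $d\geq1$. Now $v_{n,t}(z)=O(|z-c|^{M_n+1})$ uniformly in $t$, which gives the second claim. Using $\kappa_{i,j+M_j}$ in place of $\kappa_{i,j}$ in~\eqref{eqn:delta}, we get $\|w_{n,t}\|_{M_n}\leq\gamma_n$. For small $\gamma_n$ this gives the first claim, because the flow of a $\calC^M$-small vector field is $\calC^M$-close to the identity. Lemma~\ref{lem:sequence} allows interpolation to any order, so both claims carry over to Theorems~\ref{thm:escaping}, \ref{thm:oscillating} and~\ref{thm:entire}.
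\end{rmk}

\section{Proofs of Theorems \ref{thm:escaping}, \ref{thm:oscillating} and \ref{thm:entire}}\label{sec:proofs}

Fix a model, and note that $X$ is closed and $\partial X=\bigcup\partial X_n$. Choose bounded open sets $W_n\supset X_n$ whose closures are pairwise disjoint, tend to infinity and lie in the domain of $\phi$. As the critical points of $\phi$ are isolated, we can arrange that there are none in $W_n\setminus X_n$. Enlarging $C_0,C_1,\dots$ in turn, we may assume that $C_n$ contains the critical points in $X_n$, and that $\phi(C_n)\subset C_{n+1}$.

We first select a point $q_n$ next to each $X_n$. These points will all be mapped to a fixed point of $f$.

\begin{lem}[Choice of neighbourhoods]\label{lem:choice}
There are open sets $V_n$, compact sets $K_n\subset W_n$ and points $q_n\in W_n\setminus K_n$ with the following properties.
\begin{enumerate}[(i)]
\item $X_n\subset V_n\Subset U_n:=\interior(K_n)$, and $K_n$ is full if $X_n$ is.
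\item $\partial X\subset\overline Z$, where $Z$ is the set of points $z$ such that, for some $\ell<n$,
\begin{equation}\label{eqn:orbit}
\phi^{j-\ell}(z)\in V_j\quad(\ell\leq j<n)\qquad\text{and}\qquad\phi^{n-\ell}(z)=q_n.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Choose points $x_n\in\partial X_0\cup\dots\cup\partial X_{n-1}$, $n\geq1$, such that every point of $\partial X$ is the limit of a subsequence. At stage $n$, we choose first $q_n$, and then $K_n$ and $V_n$.

The point $q_0\in W_0\setminus X_0$ is arbitrary. For $n\geq1$, let $\ell<n$ be such that $x_n\in\partial X_\ell$. The inclusions in~\eqref{eqn:orbit} hold for all $z$ in some disc about $x_n$ of radius less than $1/n$. The image of this disc under $\phi^{n-\ell}$ is open and meets $\partial X_n$, so it contains a point $q_n\in W_n\setminus X_n$. Thus $\dist(x_n,Z)<1/n$, which yields~(ii).

Let $K_n$ be the closed $r$-neighbourhood of $X_n$, filled if $X_n$ is full. These sets decrease to $X_n$ as $r\to0$; in the full case, this is because each point outside $X_n$ can be joined to $\infty$ by a path that avoids $X_n$. So $K_n\subset W_n\setminus\{q_n\}$ for small $r$. Finally, take any open set $V_n$ with $X_n\subset V_n\Subset\interior(K_n)$.
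\end{proof}

\begin{lem}[Boundaries lie in the Julia set]\label{lem:julia}
Let $f$ be meromorphic on $\C$, let $\theta$ be a homeomorphism of $\C$, and let $k_n\geq1$ be integers. Suppose that, for every $n$, we have $\theta(q_n)=q_n$, $f(q_n)=q_0$ and
\begin{equation}\label{eqn:relation}
f^{k_n}(\theta(z))=\theta(\phi(z))\qquad\text{whenever }z\in V_n\text{ and }\phi(z)\in V_{n+1}\cup\{q_{n+1}\}.
\end{equation}
Then $f$ is transcendental and $\partial\theta(X)\subset J(f)$.
\end{lem}

\begin{proof}
By~\eqref{eqn:relation}, every point of $\theta(X)$ has an unbounded orbit. So $f$ is non-constant, and it is transcendental because it takes the value $q_0$ infinitely often.

By~\eqref{eqn:orbit} and~\eqref{eqn:relation}, the orbit of every point of $\theta(Z)$ reaches some $q_n$, and from then on stays at $q_0$. Each point of $\partial\theta(X)=\theta(\partial X)$ is a limit of such points, while its own orbit accumulates at $\infty$. Hence the iterates are not equicontinuous there in the spherical metric.
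\end{proof}

For the rest of this section, let $\delta_n$ be the numbers given by Theorem~\ref{thm:stability} for $\phi_n:=\phi|_{U_n}$, $V_n$, $C_n$ and $\eps_n$. Given integers $k_n\geq1$, consider the following requirements on a function $g$:
\begin{gather}
g(q_n)=q_0;\label{eqn:trap}\\
\begin{gathered}
|g^{k_n}-\phi|<\delta_n\text{ on }K_n,\text{ and}\\
g^{k_n}-\phi\text{ vanishes to order at least }\deg(\phi,c)\text{ at each }c\in C_n.
\end{gathered}\label{eqn:approx}
\end{gather}

\begin{proof}[Proof of Theorem~\ref{thm:escaping}]
Let $k_n:=1$ and $A_n:=K_n\cup\{q_n\}$. Apply Lemma~\ref{lem:sequence} to approximate $\phi$ on $K_n$ and the constant $q_0$ at $q_n$. We obtain a meromorphic function $f$ that satisfies \eqref{eqn:trap} and~\eqref{eqn:approx} for all $n$.

Theorem~\ref{thm:stability}, applied to $f_n:=f^{k_n}|_{U_n}$, gives diffeomorphisms $\theta_n$. Define $\theta:=\theta_n$ on each $W_n$, and $\theta:=\id$ elsewhere. By part~\ref{st:close} of that theorem, $\theta$ is a $\calC^\infty$ diffeomorphism of $\C$ that preserves each $U_n$, fixes each $q_n$, and satisfies \ref{item:close} and~\ref{item:fixed}. Part~\ref{st:relation} gives~\eqref{eqn:relation}, and in particular~\ref{item:relation}. Part~\ref{st:CR} gives~\ref{item:CR}. By Lemma~\ref{lem:julia}, $f$ is transcendental and \ref{item:julia} holds. The last assertion of the theorem follows since $f^k(\theta(X_n))\subset\theta(X_{n+k})$.
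\end{proof}

For oscillating dynamics, we apply the same argument to suitable iterates of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:oscillating}]
Choose open discs $D_n\Subset W_n\setminus(K_n\cup\{q_n\})$. Let $E_n=D(0,\rho_n)$ be a disc containing $D_{n+1}\cup\phi(\overline{W_n})$, and let $\sigma_n$ be a complex affine map of $D_n$ onto $D(0,2\rho_n)$. Set $k_n:=n+2$ and $A_n:=K_n\cup\{q_n\}\cup\overline{D_n}$. The condition $\calR_n$ consists of
\begin{equation}\label{eqn:discs}
|g-\sigma_n|<\rho_n\text{ on }\overline{D_n},\qquad g^{j+1}(K_n)\subset D_j\quad(0\leq j\leq n),
\end{equation}
which ensures that $g^{k_n}$ is holomorphic near $K_n$, together with \eqref{eqn:trap} and~\eqref{eqn:approx}.

These conditions are robust. Indeed, the strict inequalities and the inclusions persist under uniformly small perturbations of $g$, by compactness. The remaining requirements involve only finitely many Taylor coefficients of $g$, at $q_n$ and at the points of $C_n,g(C_n),\dots,g^{n+1}(C_n)$.

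Now let $n\geq0$, and suppose that $g$ satisfies $\calR_j$ for all $j<n$. Set $g:=q_0$ near $q_n$ and $g:=\sigma_n$ near $\overline{D_n}$. By Rouch\'e's theorem, for $j\leq n$ the function $g$ takes each value of $E_j$ exactly once in $D_j$, so it has a holomorphic inverse branch $\psi_j\colon E_j\to D_j$. If $G$ is holomorphic near $K_n$ with values in $E_n$, then defining
\begin{equation}\label{eqn:pullback}
g:=\psi_0\circ\psi_1\circ\dots\circ\psi_n\circ G\qquad\text{near }K_n
\end{equation}
gives~\eqref{eqn:discs} and $g^{k_n}=G$ near $K_n$. With $G=\phi$, the condition $\calR_n$ holds.

So Lemma~\ref{lem:sequence} provides a meromorphic function $f$ that satisfies every $\calR_n$. Define $\theta$ as in the preceding proof. Again $f$ is transcendental, and \eqref{eqn:relation} and \ref{item:close}--\ref{item:fixed} hold. Since $\theta(X_n)\subset K_n$, we have $f(\theta(X))\subset D_0$, and hence $\theta(X)\subset\BU(f)$.

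To see that $\theta(X_n)$ is wandering, let $i<j$, and choose $s\geq0$ and $m$ such that $f^{i+s}(\theta(X_n))\subset\theta(X_m)$. Then $f^{j+s}(\theta(X_n))$ lies either in one of the discs $D_k$, or in $\theta(X_{m'})$ for some $m'>m$. All these sets are disjoint from $\theta(X_m)$, so $f^i(\theta(X_n))$ and $f^j(\theta(X_n))$ are disjoint.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entire}]
Every component of $\C\setminus X_n$ meets $W_n\setminus X_n\subset\C\setminus X$. So if $\C\setminus X$ is connected, then each $X_n$ is full. Hence so are the sets $K_n$, and the sets $A_n$ in both of the proofs above. Lemma~\ref{lem:sequence} now yields an entire function.
\end{proof}

\section{The univalent case}\label{sec:univalent}

If $\theta=\id$ on $X_0$, then $\theta$ is determined on the later sets by iterating $f$, and no stability theorem is needed. As in \cite{bocthaler,mrw1} and \cite[Section~6]{EMR}, each step of the approximation compensates for the errors made before it.

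\begin{proof}[Proof of Theorem~\ref{thm:univalent}]
We may assume that $\phi$ is univalent on its domain. At the start of stage $n+1$ in the proof of Lemma~\ref{lem:choice}, shrink $W_{n+1}$ so that $\overline{W_{n+1}}\subset\phi(V_n)$. This is possible because $\phi(X_n)=X_{n+1}$. Then $\phi^{-1}$ is holomorphic near $\overline{W_{n+1}}$, with values in $V_n$.

Let $\chi_n\colon\C\to[0,1]$ be smooth, compactly supported in $W_n$, and equal to $1$ near $K_n\cup\{q_n\}$. For $\tau$ holomorphic on $W_n$, write $\hat\tau:=\id+\chi_n\cdot(\tau-\id)$. Using Cauchy's estimates, choose $\alpha_n\in(0,\eps_n]$ so small that $|\tau-\id|<\alpha_n$ on $W_n$ implies the following:
\begin{itemize}
\item $\hat\tau-\id$ has Lipschitz constant at most $1/2$, so $\hat\tau$ is a diffeomorphism of $\C$;
\item $\tau(V_n)\subset U_n$;
\item $\chi_n=1$ near $\hat\tau^{-1}(K_n)$, so $\hat\tau^{-1}$ is holomorphic near $K_n$, with values in $W_n$.
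\end{itemize}

Take $k_n$ and $A_n$ as in the proof of Theorem~\ref{thm:escaping} or~\ref{thm:oscillating}, as appropriate. To a function $g$ we associate the maps
\[
\tau_0:=\id,\qquad\tau_{n+1}:=g^{k_n}\circ\tau_n\circ\phi^{-1}\quad\text{near }\overline{W_{n+1}}.
\]
In the condition $\calR_n$, we keep~\eqref{eqn:trap}, and also~\eqref{eqn:discs} in the oscillating case, but replace~\eqref{eqn:approx} by
\[
|\tau_{n+1}-\id|<\alpha_{n+1}\text{ on }\overline{W_{n+1}},\qquad\tau_{n+1}=\id\text{ on }C_{n+1}\cup\{q_{n+1}\}.
\]
The earlier conditions ensure that $\tau_n(V_n)\subset U_n$. So $\tau_{n+1}$ is well defined and holomorphic, and depends only on the values of $g$ near $A_0\cup\dots\cup A_n$. The conjunction of $\calR_0,\dots,\calR_n$ is robust, for the same reasons as before.

Suppose that $g$ satisfies $\calR_j$ for all $j<n$, so that $\tau_n$ is already determined. We can define $g$ near $A_n$ so that the retained requirements hold and
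\[
g^{k_n}=\phi\circ\hat\tau_n^{-1}\qquad\text{near }K_n.
\]
This is immediate if $k_n=1$, and follows from~\eqref{eqn:pullback} in the oscillating case. As $\hat\tau_n=\tau_n$ on $V_n$, we then have $\tau_{n+1}=\id$, and $\calR_n$ holds.

Lemma~\ref{lem:sequence} gives a meromorphic function $f$ that satisfies every $\calR_n$, and that is entire if $\C\setminus X$ is connected. Let $\tau_n$ now be the maps associated to $f$. Define $\theta:=\hat\tau_n$ on each $W_n$, and $\theta:=\id$ elsewhere. This is a $\calC^\infty$ diffeomorphism of $\C$ that agrees with $\tau_n$ near $K_n\cup\{q_n\}$. Hence it is the identity on $X_0$, fixes each $q_n$, and satisfies \ref{item:close}, \ref{item:CR} and~\ref{item:fixed}. The definition of $\tau_{n+1}$ gives~\eqref{eqn:relation}, so Lemma~\ref{lem:julia} applies. Since $\theta(X_n)\subset K_n$, the remaining assertions follow exactly as in Section~\ref{sec:proofs}.
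\end{proof}

\end{document}
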